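\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumerate,cite,tikz}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{The symplectic radii of the $\ell_p$-sum of two discs\\ by direct constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formulas of Ostrover and Ramos for the symplectic inner and outer radii of the $\ell_p$-sum of two Lagrangian discs, for all $1\le p<\infty$. Every embedding is obtained from inclusions and from two elementary Hamiltonian flows, each commuting with a circle action. The obstructions are Gromov's non-squeezing theorem and the second Ekeland--Hofer capacity.
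\end{abstract}

\section{Introduction and Results}

Gromov's non-squeezing theorem~\cite{gromov} raised the problem of finding the largest ball that embeds symplectically into a given domain, and the smallest ball into which the domain embeds. The second question is delicate already for four-dimensional ellipsoids~\cite{McD-Sch}, and optimal embeddings are often known to exist only through indirect arguments with holomorphic curves. An account of the subject can be found in~\cite{survey}.

\medskip

Ramos~\cite{bidisk} answered both questions for the Lagrangian bidisc, and Ostrover and Ramos~\cite{OR} did so for the $\ell_p$-sums of two Lagrangian discs. The purpose of this note is to prove the theorem of~\cite{OR} by simpler means. We begin with the notation.

\medskip

Write points of $\R^4$ as $(\xx,\yy)\in\R^2\times\R^2$, and let $\omega_0=\sum_i dx_i\wedge dy_i$. The symbol $\hookrightarrow$ stands for a symplectic embedding, and $B(r)$ is the open ball $\{\pi(\|\xx\|^2+\|\yy\|^2)<r\}$. The inner and outer radii of $X\subset\R^4$ are
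\[
r_S(X)=\sup\{r\mid B(r)\hookrightarrow X\},\qquad R_S(X)=\inf\{r\mid X\hookrightarrow B(r)\}.
\]
For $1\le p<\infty$ put
\[
\X_p=\{\|\xx\|^p+\|\yy\|^p<1\},\qquad b_p=(1/4)^{1/p},\qquad A(p)=4\int_0^1(1-r^p)^{1/p}\,dr,
\]
and, for $v\ge0$,
\begin{equation}\label{eq:g}
g_p(v)=2\int_0^1\sqrt{\max\Big\{(1-r^p)^{2/p}-\frac{v^2}{r^2},\,0\Big\}}\;dr .
\end{equation}
This function is continuous, $g_p(0)=A(p)/2$, and $g_p(v)=0$ for $v\ge b_p$. For $v<b_p$ the integrand is positive exactly between the two values $r=\big(\frac12\pm\sqrt{\frac14-v^p}\,\big)^{1/p}$, so on $[0,b_p]$ it is the function $g_p$ of~\cite{OR}.

\begin{thm}[Ostrover--Ramos]\label{thm:main}
Let $1\le p<\infty$. Then
\[
r_S(\X_p)=\begin{cases}2\pi(1/4)^{1/p},&1\le p\le2,\\ A(p),&p\ge2,\end{cases}
\qquad
R_S(\X_p)=\begin{cases}A(p),&1\le p\le 2,\\ 2\pi(1/4)^{1/p},&2\le p\le 9/2,\\ 2\pi v_p+3g_p(v_p),&p>9/2,\end{cases}
\]
where $v_p$ is the unique solution of $g_p'(v)=-2\pi/3$ in $(0,b_p)$.
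\end{thm}

The proof in~\cite{OR} first identifies $\X_p$ with a toric domain. This uses a smoothing, the Arnold--Liouville theorem, Eliasson's normal form and the Gromov--McDuff theorem. The obstructions then come from the ECH capacities of convex and concave toric domains. For $p>9/2$, the optimal embedding is reduced to a ball packing problem by a theorem of Cristofaro-Gardiner~\cite{cgcc}. That problem is solved by an induction on Cremona moves, together with monotonicity estimates in $p$.

None of these tools is used here. Apart from standard facts about area-preserving maps of the plane, we quote only the two classical obstructions in Theorem~\ref{thm:obs} below. We now describe the two constructions that do the rest.

\subsection{A toric model by averaging}

The radii depend only on the compact subsets of $\X_p$, so the following relation is enough for us.

\begin{definition}
For open sets $U,V\subset\R^4$, write $U\preceq V$ if each compact subset of $U$ is mapped into $V$ by some compactly supported Hamiltonian diffeomorphism of $\R^4$.
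\end{definition}

This relation is transitive. Let $w_j=x_j+iy_j$. Throughout the note we use the unitary, hence symplectic, coordinates
\[
z_1=(w_1-iw_2)/\sqrt2,\qquad z_2=(w_1+iw_2)/\sqrt2,
\]
and the functions $\sigma=\frac12(\|\xx\|^2+\|\yy\|^2)$ and $v=x_1y_2-x_2y_1$. The moment map of the torus action in these coordinates is
\[
\mu_1=\pi|z_1|^2=\pi(\sigma+v),\qquad \mu_2=\pi|z_2|^2=\pi(\sigma-v).
\]
Thus $\sigma\ge|v|$ and $B(r)=\{2\pi\sigma<r\}$. A continuous function $G$ on $[-b,b]$ with $G(v)>|v|$ for $|v|<b$ defines the toric domain
\[
X(G)=\{|v|<b,\ \sigma<G(v)\}.
\]

\begin{thm}\label{thm:toric}
Let $G_p(v)=|v|+g_p(|v|)/\pi$ for $|v|\le b_p$. Then $\X_p\preceq X(G_p)\preceq\X_p$.
\end{thm}

The domain $X(G_p)$ is the one found in~\cite{OR}, where the stronger statement that it is symplectomorphic to $\X_p$ is proved. We obtain it by writing $\partial\X_p$ as a graph and replacing the graph by its average over one angle. The average also gives the shape of $G_p$, with no singular integrals to estimate.

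\begin{prop}\label{prop:shape}
The function $G_p$ is $C^1$ on $(0,b_p)$, and on this interval:
\begin{enumerate}[(a)]
\item If $1\le p\le2$, then $-1\le G_p'\le0$.
\item If $p>2$, then $G_p'$ is strictly increasing. Its limits at $0$ and $b_p$ are $0$ and $1-\sqrt{2/p}$.
\end{enumerate}
\end{prop}

\subsection{The flexible embedding}

The main new step is the following criterion for a symmetric concave toric domain to fit into a ball.

\begin{thm}\label{thm:flex}
Let $G$ be an even, continuous, convex function on $[-b,b]$, with $G(v)>|v|$ for $|v|<b$ and $G(b)=b$. Set
\[
c=\min_{0\le v\le b}\pi\big(3G(v)-v\big).
\]
If $2\pi b\le 3c/2$, then $X(G)\preceq B(c)$.
\end{thm}

In the moment plane, $2\pi b$ is the intercept of the boundary curve with either axis, and $c$ is the least value of $\mu_1+2\mu_2$ on that curve. The domain may have two tips sticking out of $B(c)$. We move each tip inside by reversing a family of parallel segments, as in Figure~\ref{fig}.

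\begin{remark}
The constructions have several antecedents. Lifting an isotopy of a reduced disc is McDuff's method of probes~\cite{probes}; see~\cite{ABM,brendel} for the version that reverses a segment. Letting such an isotopy depend on a base coordinate is the lifting step of symplectic folding~\cite{LM,book}, and Lemma~\ref{lem:flip} is a variant of the planar maps in~\cite{traynor,book}. The position of the tips in Figure~\ref{fig} was suggested by almost toric mutations, which are applied to ellipsoid embeddings in~\cite{CV,CGHMP}. Other routes from a circle symmetry to a toric picture appear in~\cite{AVV}, for the bidisc, and in~\cite{MRV}. The bound $r_S(\X_p)\le A(p)$ was derived from non-squeezing, for more general $\ell_p$-sums, by Bro\'ci\'c~\cite{brocic}. The use of an inscribed ellipsoid with axis ratio two is close to~\cite{bidisk}.
\end{remark}

\noindent{\bf Structure of the paper:} Section~\ref{sec:toric} contains the proofs of Theorem~\ref{thm:toric} and Proposition~\ref{prop:shape}. Section~\ref{sec:flex}, which is independent of it, proves Theorem~\ref{thm:flex}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.

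\section{Circle actions and toric domains}\label{sec:toric}

Let $\T=\R/2\pi\Z$. Away from the axes $\{z_1z_2=0\}=\{\sigma=|v|\}$, put $\theta_j=\arg z_j$ and $\theta=\theta_1+\theta_2$. Then
\begin{equation}\label{eq:omega}
\omega_0=\tfrac12\,d\sigma\wedge d\theta+\tfrac12\,dv\wedge d(\theta_1-\theta_2).
\end{equation}
Our sign convention is $\omega_0(X_H,\cdot)=dH$. For a continuous function $S$ on $[-b,b]\times\T$ with $S(v,\theta)>|v|$ for $|v|<b$, define the open set
\[
X(S)=\{|v|<b,\ \sigma<S(v,\theta)\}.
\]
A point on the axes belongs to $X(S)$ exactly when $|v|<b$, whatever value is given to $\theta$. Denote by $\overline S(v)$ the mean of $S(v,\cdot)$ over $\T$.

\begin{lemma}\label{lem:avg}
If $S_0,S_1$ are two such functions and $\overline{S_0}=\overline{S_1}$, then $X(S_0)\preceq X(S_1)$.
\end{lemma}

\begin{proof}
Let $C\subset X(S_0)$ be compact, and choose $b'<b$ with $|v|\le b'$ on $C$. For small $\epsilon>0$ we have $S_0,S_1>|v|+2\epsilon$ on $[-b',b']\times\T$, and $\sigma<S_0(v,\theta)-\epsilon$ on $C$. Since $S_1-S_0$ has mean zero in $\theta$, there is a smooth function $K$ on $\R\times\T$ with
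\[
|\partial_\theta K-(S_1-S_0)|<\epsilon\quad\text{on }[-b',b']\times\T.
\]
On this cylinder the functions $T_t=S_0-\epsilon+t\,\partial_\theta K$, $0\le t\le1$, satisfy $T_t>|v|$ and $T_1<S_1$. So the graphs $\Gamma_t=\{|v|\le b',\ \sigma=T_t(v,\theta)\}$ stay in a compact set disjoint from the axes.

Choose a smooth function $\chi(\sigma,v)$ with compact support in $\{\sigma>|v|\}$ that equals $1$ near all the $\Gamma_t$. Let $\phi_t$ be the flow of $H=\frac12\chi(\sigma,v)K(v,\theta)$. It fixes the axes pointwise, and by~\eqref{eq:omega} it preserves $v$. Near the graphs, $\dot\theta=0$ and $\dot\sigma=\partial_\theta K$. Hence $\phi_t(\Gamma_0)=\Gamma_t$.

A trajectory that starts at a point of $C$ off the axes never meets the axes. It starts below $\Gamma_0$, and it cannot lie on $\Gamma_t$ at time $t$. It therefore ends in $\{\sigma<T_1\}$, and so in $X(S_1)$. The points of $C$ on the axes are fixed and already lie in $X(S_1)$.
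\end{proof}

\subsection{The Lagrangian $\ell_p$-sum as the region below a graph}

Fix $p$, and write $b=b_p$ and $k=1-2/p$. Let $m=\|\xx\|\|\yy\|\le\sigma$. We have $m^2=v^2+(\xx\cdot\yy)^2$ and $\xx\cdot\yy=\operatorname{Im}(z_1z_2)=\sqrt{\sigma^2-v^2}\,\sin\theta$. Consequently
\begin{equation}\label{eq:m}
m=\sqrt{v^2\cos^2\theta+\sigma^2\sin^2\theta}.
\end{equation}
If $m>0$, write the two norms as $\sqrt m\,e^{\pm t}$ with $t\ge0$. Then $\sigma=m\cosh2t$ and $\|\xx\|^p+\|\yy\|^p=2m^{p/2}\cosh pt$, and both increase with $t$. It follows that
\begin{equation}\label{eq:Xf}
\X_p=\{\sigma<f(m)\},
\end{equation}
where the continuous function $f$ is defined by $f(0)=\frac12$, by
\[
f(m)=m\cosh 2t\quad\text{for}\quad m=(2\cosh pt)^{-2/p}\in(0,b],\quad t\ge0,
\]
and by $f(m)=b+k(m-b)$ for $m\ge b$. Note that $f(m)>m$ exactly when $m<b$. From $dm/dt=-2m\tanh pt$ we get
\[
f'(m)=\cosh2t-\sinh 2t\,\coth pt=\frac{\sinh (p-2)t}{\sinh pt}\qquad(0<m<b).
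\]
This tends to $k$ as $m\to b$, so $f$ is $C^1$ on $(0,\infty)$. If $p\le2$, then $-1\le f'\le0$. If $p>2$, the last quotient strictly decreases in $t$, because $s\coth s$ is increasing for $s>0$. In that case $0<f'\le k<1$, and $f$ is strictly convex on $[0,b]$.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:toric}}]
Fix $v$ and $\theta$. By~\eqref{eq:m}, $m$ is a nondecreasing $1$-Lipschitz function of $\sigma\ge|v|$. So $\sigma-f(m)$ increases in $\sigma$ with slope at least $\min\{1,1-k\}>0$. Its value at $\sigma=|v|$ is $|v|-f(|v|)$, which is negative exactly when $|v|<b$. By~\eqref{eq:Xf} we conclude that $\X_p=X(S)$, where $\sigma=S(v,\theta)$ is the unique solution of
\begin{equation}\label{eq:S}
\sigma=f(m),\qquad \sigma\ge|v|.
\end{equation}
The function $S$ is continuous on $[-b,b]\times\T$, and $S(\pm b,\theta)=b$.

To identify $\overline S$, we push Lebesgue measure on $\X_p$ forward by $v$ in two ways. By~\eqref{eq:omega} the measure is $\frac12\,d\sigma\,dv\,d\theta_1\,d\theta_2$, which gives the density $2\pi^2(\overline S(v)-|v|)$. Alternatively, write $\xx=re^{i\alpha}$ and $\yy=(s+iv/r)e^{i\alpha}$. The measure becomes $dr\,ds\,d\alpha\,dv$, and $\X_p$ is given by $r<1$ and $s^2<(1-r^p)^{2/p}-v^2/r^2$. This gives the density $2\pi g_p(|v|)$. Both densities are continuous, so $\overline S=G_p$. Now apply Lemma~\ref{lem:avg} to $S$ and $G_p$, in both orders.
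\end{proof}

\subsection{The shape of the toric image}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:shape}}]
For $0<v<b$, implicit differentiation of~\eqref{eq:S} gives
\begin{equation}\label{eq:dS}
\partial_vS=\frac{f'(m)\,v\cos^2\theta}{m-f'(m)\,S\sin^2\theta}.
\end{equation}
By~\eqref{eq:m} and the Cauchy--Schwarz inequality, the denominator is at least
\[
v\cos^2\theta+(1-f'(m))\,S\sin^2\theta>0.
\]
Hence $\partial_vS$ lies between $0$ and $f'(m)$. Averaging over $\theta$ shows that $G_p=\overline S$ is $C^1$, and proves (a).

Let $p>2$. As $v\to0$, the expression~\eqref{eq:dS} tends to $0$ whenever $\sin\theta\ne0$. As $v\to b$, both $S$ and $m$ tend to $b$, so it tends to
\[
\frac{k\cos^2\theta}{1-k\sin^2\theta}=1-\frac{1-k}{1-k\sin^2\theta},
\]
whose mean is $1-\sqrt{1-k}=1-\sqrt{2/p}$. Bounded convergence gives the two limits in (b).

It remains to see that $G_p$ is strictly convex on $[0,b]$. Fix $\theta$ with $\cos\theta\neq0$, and let $0\le v_1<v_2\le b$. Let $m_j$ be the value of~\eqref{eq:m} at $(v_j,S(v_j,\theta))$. Since $S$ is nondecreasing in $v$, we have $m_1<m_2\le b$. Let $(v_*,\sigma_*)$ be the midpoint of these two points, and let $m_*$ be the value of~\eqref{eq:m} there. As~\eqref{eq:m} is convex in $(v,\sigma)$,
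\[
f(m_*)\le f\Big(\frac{m_1+m_2}2\Big)<\frac{f(m_1)+f(m_2)}2=\sigma_*.
\]
Thus $S(v_*,\theta)<\sigma_*$. So $S(\cdot,\theta)$ is strictly convex for almost every $\theta$, and so is its mean.
\end{proof}

\section{Probes and symplectic embeddings}\label{sec:flex}

We first turn a disc approximately inside out. Let $D=\{\zeta\in\C\mid\pi|\zeta|^2<1\}$. We use a standard consequence of Moser's method~\cite{moser}: if $U\subset\C$ is diffeomorphic to an open disc, then any two smoothly embedded closed discs of equal area in $U$ are related by a Hamiltonian diffeomorphism compactly supported in $U$.

\begin{lemma}\label{lem:flip}
For every $\epsilon>0$ there is a Hamiltonian diffeomorphism $\psi$, generated by a function $K_t$ with compact support in $D$, such that
\[
\pi|\psi(\zeta)|^2>1-\epsilon-\pi|\zeta|^2\qquad\text{for all }\zeta\in D.
\]
\end{lemma}

\begin{proof}
Fix an integer $n>\max\{2,2/\epsilon\}$. For $1\le j<n$ let $D_j=\{\pi|\zeta|^2\le j/n\}$, and let $Q_j$ be the annulus $\{1-\frac{j+1}n<\pi|\zeta|^2<1\}$ with the positive real axis removed. The $Q_j$ form an increasing sequence of open discs of areas $(j+1)/n$. So we can successively choose smooth closed discs $D_j'\subset Q_j$ of area $j/n$, each containing the previous one in its interior.

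Move $D_{n-1}$ onto $D'_{n-1}$. Then, inside the interior of $D'_{n-1}$, move the image of $D_{n-2}$ onto $D'_{n-2}$, and so on. The resulting map $\psi$ satisfies $\psi(D_j)=D_j'$ for all $j$. If $\frac{j-1}n\le\pi|\zeta|^2\le\frac jn$ with $j<n$, then $\pi|\psi(\zeta)|^2>1-\frac{j+1}n\ge1-\frac2n-\pi|\zeta|^2$. If $\pi|\zeta|^2\ge1-\frac1n$, the right-hand side of the asserted inequality is negative.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!35] (4,1)--(6,0)--(9,0)--cycle;
\fill[black!12] (4,1)--(6,0)--(3,3)--cycle;
\draw[->] (0,0)--(9.8,0) node[right] {$\mu_1$};
\draw[->] (0,0)--(0,3.4) node[above] {$\mu_2$};
\draw[dotted] (0,0)--(3.4,3.4) node[right] {$v=0$};
\draw (6,0)--(3,3);
\draw (4,1)--(3,3);
\draw (4,1)--(6,0);
\draw[very thick] (2.5,2.5)--(4,1)--(9,0);
\draw[dashed] (7,0)--(3.667,1.667);
\fill (4,1) circle (1.5pt) node[below left] {$P$};
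\node[below] at (6,0) {$c$};
\node[below] at (9,0) {$3c/2$};
\node[left] at (2.9,3.1) {$(c/2,c/2)$};
\end{tikzpicture}
\caption{The half $v\ge0$ of the moment image lies below the thick line. Reversing each segment parallel to the dashed one carries the dark triangle to the light triangle, which lies in $\{\mu_1+\mu_2\le c\}$.}\label{fig}
\end{figure}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:flex}}]
Let $h=\mu_1+2\mu_2=\pi(3\sigma-v)$. Suppose the minimum defining $c$ is attained at $v_0$, and put $d=\pi(G(v_0)-v_0)$. The point $P$ of the graph of $G$ over $v_0$ has $h=c$ and $\mu_2=d$, and $0\le d\le c/3$. Since $G$ is even and convex, it is nondecreasing on $[0,b]$. If $d=0$, then $v_0=b$ and $X(G)\subset B(2\pi b)=B(c)$. So assume $d>0$, and define the affine functions
\[
\ell(h)=d\,(3-2h/c),\qquad u(h)=\ell(h)+h-c .
\]
The line $\mu_2=\ell(h)$ joins $P$ to $(3c/2,0)$, and the line $\mu_2=u(h)$ joins $P$ to $(c/2,c/2)$. As $u(c)=d\le c/3$ and $u(3c/2)=c/2$, there is $\delta>0$ such that
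\begin{equation}\label{eq:u}
0<u(h)\le h/3<c/2\qquad\text{for }h\in J=(c-\delta,3c/2).
\end{equation}

\medskip
\noindent{\it Step 1: the position of the domain.} On $X(G)$ we have
\begin{align}
\mu_1+\mu_2&<c-d&&\text{if }0\le v\le v_0,\label{eq:body}\\
\mu_2&<\ell(h)&&\text{if }v\ge v_0.\label{eq:tip}
\end{align}
The first inequality holds because $2\pi\sigma<2\pi G(v_0)=c-d$. For the second, note that $\mu_2-\ell(h)$ is affine in $(\sigma,v)$ and strictly increasing in $\sigma$. Its restriction to the graph of $G$ is therefore convex in $v$. This restriction vanishes at $v_0$, and at $b$ it equals $-\ell(2\pi b)$, which is at most $0$ by hypothesis. This proves~\eqref{eq:tip}.

Let $C\subset X(G)$ be compact. We may assume that $C$ is invariant under the symplectomorphism $\tau(z_1,z_2)=(z_2,z_1)$, which preserves $\sigma$ and reverses $v$. Choose $\eta>0$ with
\begin{equation}\label{eq:eta}
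\mu_2\le\ell(h)-\eta\quad\text{on }C\cap\{v\ge v_0\}.
\end{equation}

\medskip
\noindent{\it Step 2: the Hamiltonian.} On $\{z_1\ne0\}$ use the coordinates $h$, $\theta_1=\arg z_1$ and $\zeta=e^{-2i\theta_1}z_2$. Then $\mu_2=\pi|\zeta|^2$ and
\[
\omega_0=\tfrac1{2\pi}\,dh\wedge d\theta_1+\tfrac i2\,d\zeta\wedge d\bar\zeta .
\]
Take $\psi$ and $K_t$ from Lemma~\ref{lem:flip} with $\epsilon=2\eta/c$. Let $\beta$ be a smooth function with compact support in $J$ that equals $1$ on the compact set $\{h\ge c\mid \ell(h)\ge\eta\}\subset J$. Let $\Phi$ be the time-one map of
\[
H_t=\beta(h)\,u(h)\,K_t\Big(\zeta\big/\sqrt{u(h)}\Big).
\]
This function has compact support in $\{h\in J,\ \mu_2<u(h)\}$. By~\eqref{eq:u} that set is contained in $\{\mu_2<h/3\}=\{v>0\}$, so $H_t$ extends smoothly by zero to $\C^2$. As $H_t$ does not depend on $\theta_1$, the map $\Phi$ preserves $h$. On each level where $\beta(h)=1$, it acts on the coordinate $\zeta$ by $\zeta\mapsto\sqrt{u}\,\psi(\zeta/\sqrt u)$, where $u=u(h)$.

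\medskip
\noindent{\it Step 3: $\Phi$ maps $C\cap\{v\ge0\}$ into $B(c)$.} Let $z$ be a point of this set. There are three cases.
\begin{enumerate}[(i)]
\item If $h<c$, then $\Phi(z)\in\{h<c\}\subset B(c)$.
\item If $h\ge c$ and $v\le v_0$, then~\eqref{eq:body} gives $z\in B(c)$ and $\mu_2>h-c+d\ge u(h)$. So $\Phi(z)=z\in B(c)$.
\item If $h\ge c$ and $v\ge v_0$, then~\eqref{eq:eta} gives $\beta(h)=1$ and $\mu_2<u(h)$. By Lemma~\ref{lem:flip}, \eqref{eq:u} and~\eqref{eq:eta},
\[
\mu_2(\Phi(z))>(1-\epsilon)\,u(h)-\mu_2(z)\ge\big(u(h)-\eta\big)-\big(\ell(h)-\eta\big)=h-c .
\]
Hence $\mu_1+\mu_2=h-\mu_2<c$ at $\Phi(z)$.
\end{enumerate}

Finally, $\Phi$ is supported in $\{v>0\}$, and $\tau\Phi\tau$ is supported in $\{v<0\}$. Their composition agrees with $\Phi$ on $\{v\ge0\}$ and with $\tau\Phi\tau$ on $\{v\le0\}$. It therefore maps all of $C$ into $B(c)$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

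Consider the ellipsoid $E(2a,a)=\{\mu_1+2\mu_2<2a\}$ and the polydisc $P(a,a)=\{\mu_1<a,\ \mu_2<a\}$. The obstructions we need are the following.

\begin{thm}[Gromov~\cite{gromov}, Ekeland--Hofer~\cite{EH}]\label{thm:obs}
\quad
\begin{enumerate}[(a)]
\item If $B(r)$ embeds symplectically into the product of a disc of area $a$ with $\C$, then $r\le a$.
\item If $E(2a,a)\hookrightarrow B(r)$ or $P(a,a)\hookrightarrow B(r)$, then $r\ge2a$.
\end{enumerate}
\end{thm}

Part (b) holds because the second Ekeland--Hofer capacity equals $2a$ on $E(2a,a)$ and on $P(a,a)$, and equals $r$ on $B(r)$. See~\cite{book} for the passage from global symplectomorphisms to embeddings. The second ECH capacity~\cite{qech} gives the same statement.

If $U$ is a ball, an ellipsoid, a polydisc or $\X_p$, then $\lambda U$ has compact closure in $U$ for $0<\lambda<1$. Letting $\lambda\to1$, we obtain from Theorems~\ref{thm:toric} and~\ref{thm:obs}(b) that
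\begin{align}
B(r)\subset X(G_p)\ &\Longrightarrow\ r_S(\X_p)\ge r,\label{eq:i1}\\
X(G_p)\preceq B(r)\ &\Longrightarrow\ R_S(\X_p)\le r,\label{eq:i2}\\
E(2a,a)\subset X(G_p)\ \text{ or }\ P(a,a)\subset X(G_p)\ &\Longrightarrow\ R_S(\X_p)\ge 2a.\label{eq:i3}
\end{align}
From now on we write $G=G_p$ and $b=b_p$. Recall that $2\pi G(0)=A(p)$ and $G(b)=b$. The formulas in Theorem~\ref{thm:main} agree at $p=2$, since $A(2)=\pi=2\pi b_2$.

\subsection{The rigid cases}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main} for $1\le p\le2$}]
By Proposition~\ref{prop:shape}(a) we have $b\le G\le G(0)$, and so
\[
B(2\pi b)\subset X(G)\subset B(A(p)).
\]
Hence $r_S(\X_p)\ge2\pi b$ and $R_S(\X_p)\le A(p)$. On $\X_p$, H\"older's inequality gives
\[
\mu_1=\pi(\sigma+v)\le\tfrac\pi2\big(\|\xx\|+\|\yy\|\big)^2<2\pi b,
\]
so $r_S(\X_p)\le2\pi b$ by Theorem~\ref{thm:obs}(a).

Next, $G(v)+v$ is nondecreasing on $[0,b]$, so $G(0)\le G(v)+|v|\le2b$. The polydisc $P(a,a)$ with $a=A(p)/2$ is the set $\{\sigma+|v|<G(0)\}$. Its points satisfy $2|v|\le\sigma+|v|<2b$ and $\sigma<G(v)$, so it lies in $X(G)$. By~\eqref{eq:i3}, $R_S(\X_p)\ge A(p)$.
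\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main} for $p>2$, except for the outer radius when $p>9/2$}]
By Proposition~\ref{prop:shape}(b) we now have $G(0)\le G\le b$, and so
\[
B(A(p))\subset X(G)\subset B(2\pi b).
\]
Hence $r_S(\X_p)\ge A(p)$ and $R_S(\X_p)\le2\pi b$. The projection of $\X_p$ to the $(x_1,y_1)$-plane is $\{|x_1|^p+|y_1|^p<1\}$, which is symplectomorphic to a disc of area $A(p)$. Theorem~\ref{thm:obs}(a) gives $r_S(\X_p)\le A(p)$.

Put
\begin{equation}\label{eq:c}
c_p=\min_{0\le v\le b}\pi\big(3G(v)-v\big)=\min_{v\ge0}\big(2\pi v+3g_p(v)\big)\le2\pi b .
\end{equation}
A point of $E(c_p,c_p/2)$ satisfies $2\pi|v|\le\pi(3\sigma-|v|)\le\mu_1+2\mu_2<c_p$. It follows that $|v|<b$, and then that $\sigma<G(v)$. So this ellipsoid lies in $X(G)$, and by~\eqref{eq:i3},
\begin{equation}\label{eq:lower}
R_S(\X_p)\ge c_p\qquad\text{for all }p>2.
\end{equation}
On $(0,b)$ the function $3G'-1$ increases strictly from $-1$ to $2-3\sqrt{2/p}$. The last number is at most $0$ exactly when $p\le9/2$. In that case the minimum in~\eqref{eq:c} is attained at $v=b$, and $R_S(\X_p)=c_p=2\pi b$.
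\end{proof}

\subsection{The flexible case $p>9/2$}

\begin{proof}[{\bf End of the proof of Theorem~\ref{thm:main}}]
For $p>9/2$ the function $3G'-1=2+3g_p'/\pi$ has exactly one zero $v_p$ in $(0,b)$, and the minimum in~\eqref{eq:c} is attained there. Thus $c_p=2\pi v_p+3g_p(v_p)$.

By~\eqref{eq:g}, $g_p(v)$ is nondecreasing in $p$, and hence so is $c_p$. The previous case gives $c_4=2\pi b_4=\sqrt2\,\pi$. Therefore
\[
\tfrac32\,c_p\ge\tfrac32\sqrt2\,\pi>2\pi>2\pi b .
\]
The even function $G$ is convex by Proposition~\ref{prop:shape}(b), so Theorem~\ref{thm:flex} yields $X(G)\preceq B(c_p)$. By~\eqref{eq:i2} and~\eqref{eq:lower}, $R_S(\X_p)=c_p$.
\end{proof}

\begin{remark}
The bidisc $\X_\infty=\{\|\xx\|<1,\ \|\yy\|<1\}$ satisfies $\X_p\subset\X_\infty\subset2^{1/p}\,\X_p$, so its radii are the limits of those of $\X_p$. On $[0,1]$ the functions $g_p$ increase to $g_\infty(v)=2(\sqrt{1-v^2}-v\arccos v)$, uniformly by Dini's theorem. The minimum of $2\pi v+3g_\infty(v)$ is attained at $v=1/2$. We recover the values $r_S(\X_\infty)=4$ and $R_S(\X_\infty)=3\sqrt3$ of~\cite{bidisk}.
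\end{remark}

\end{document}
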